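\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The massless electron limit of the Vlasov-Poisson-Landau system\\ with a large electrostatic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
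We consider the two-species Vlasov-Poisson-Landau system with Coulomb collisions on the three-dimensional torus, and let the electron-to-ion mass ratio $\e^2$ tend to zero. We show that electrons which start near a Maxwell-Boltzmann distribution follow such a distribution up to an error $O(\e)$ and an initial layer. As a consequence we derive the kinetic ion equation with the Boltzmann relation for the electron density. The ion datum and the potential may be arbitrarily large, and the data need no derivatives. If the limit solution is regular on some time interval, the ions converge at rate $\e$ on that whole interval. The proof combines a Lyapunov functional for the linearized electron system, barriers at large velocities, and a De Giorgi estimate at small velocities which is uniform in the mass ratio.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the limit $\e\to0$ in the two-species Vlasov-Poisson-Landau system
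\begin{equation}\label{VPL}
\begin{cases}
\partial_tF+v\cdot\nabla_xF-\nabla_x\phi\cdot\nabla_vF=\nu Q(F,F)+Q_i(f,F),\\
\e\partial_tf+v\cdot\nabla_xf+\nabla_x\phi\cdot\nabla_vf=Q(f,f)+Q_e(F,f),\\
-\Delta_x\phi=\int_{\R^3}(F-f)\,dv,\qquad \int_{\T^3}\phi\,dx=0,\qquad (F,f)_{|t=0}=(F_0,f_0).
\end{cases}
\end{equation}
Here $x\in\T^3=\R^3/\mathbb Z^3$ and $v\in\R^3$. The unknowns $F(t,x,v)\ge0$ and $f(t,x,v)\geq0$ are the distributions of the ions and of the electrons, and $\phi$ is the electrostatic potential. The number $\e^2\in(0,1]$ is the ratio of the two masses, and electron velocities are measured in units of $1/\e$, as in \cite{FG}. The physical value of $\nu$ is $1$. We allow any $\nu\geq 0$, so that the collisionless ion equation is included.

To define the collision operators, let
$$a(z):=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big),\qquad b(z):=\dv a(z)=-\frac{2z}{|z|^3},$$
so that $\dv b$ is $-8\pi$ times the Dirac mass. We put $A[G]:=a*_vG$, $b[G]:=b*_vG$, and
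$$A_\e[F](v):=\int a(v-\e v_*)F(v_*)\,dv_*,\qquad b_\e[F](v):=\int b(v-\e v_*)F(v_*)\,dv_*.$$
Then
\begin{align*}
Q(G,u)&:=\dv_v\big(A[G]\nabla_vu-b[G]u\big)=A[G]:\nabla_v^2u+8\pi Gu,\\
Q_e(F,u)&:=\dv_v\big(A_\e[F]\nabla_vu-\e^2b_\e[F]u\big),\\
Q_i(f,u)&:=\dv_v\big(\e A[f](\e v)\nabla_vu-b[f](\e v)u\big).
\end{align*}

The system \textit{conserves the mass} of each species, and we take both masses equal to one. It also \textit{conserves the energy}
$$\cE:=\iint\frac{|v|^2}{2}(F+f)\,dxdv+\frac12\int|\nabla_x\phi|^2dx.$$

The electrons move and collide on the \textit{fast time scale} $t/\e$. One therefore expects them to be at each instant in thermal equilibrium, that is, close to a \textit{Maxwell-Boltzmann distribution}
$$M_{\beta,\phi}(x,v):=\Big(\frac{\beta}{2\pi}\Big)^{3/2}e^{-\beta|v|^2/2}\,\frac{e^{\beta\phi(x)}}{\int e^{\beta\phi}dx},\qquad \beta>0.$$
Substituting this into \eqref{VPL} and setting $\e=0$ gives the \textit{ion equation}
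\begin{equation}\label{ion}
\begin{cases}
\partial_t\bar F+v\cdot\nabla_x\bar F-\nabla_x\bar\phi\cdot\nabla_v\bar F=\nu Q(\bar F,\bar F),\\[1mm]
\displaystyle-\Delta_x\bar\phi=\int\bar F\,dv-\frac{e^{\bar\beta\bar\phi}}{\int e^{\bar\beta\bar\phi}dx},\qquad\int\bar\phi\,dx=0,\\[3mm]
\displaystyle\frac{3}{2\bar\beta(t)}+\iint\frac{|v|^2}{2}\bar F\,dxdv+\frac12\int|\nabla_x\bar\phi|^2dx=\cE .
\end{cases}
\end{equation}
The exponential law for the electron density is called the Boltzmann relation. It is a standard closure in plasma physics, and the problem is to derive it from \eqref{VPL}. The case of main interest is the one in which $\bar\beta\bar\phi$ is not small, since there the relation cannot be replaced by its linearization.

Let us recall what is known. For $\nu=0$ and a fixed electron temperature, the ion equation was studied by Bouchut \cite{Bou} and by Griffin-Pickering and Iacobelli \cite{GPI}. Flynn \cite{Fl} proved local well-posedness of \eqref{ion} with collisions. The formal asymptotics of the collision operators for disparate masses are due to Degond and Lucquin-Desreux \cite{DL}. Bardos, Golse, Nguyen and Sentis \cite{BGNS} obtained the Boltzmann relation, with the temperature determined by the energy, under regularity assumptions on the solutions. The limit has been justified for electrons with linear Fokker-Planck collisions \cite{He}, and for fluid models \cite{GGPS}.

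The only derivation of \eqref{ion} from \eqref{VPL} that we know of is that of Flynn and Guo \cite{FG}. They work in Sobolev spaces on a short time interval. Their ions may be far from a Maxwellian in velocity, but the ion density has to be close to a constant, so that the potential is small.

Here we remove this restriction. We derive \eqref{ion} for ion data and potentials of any size, and we assume only pointwise bounds on the data. The electrons may start at a small distance, independent of $\e$, from a Maxwell-Boltzmann distribution. The convergence persists as long as the limit solution stays regular.

Our starting point is an idea from Toshpulatov's paper \cite{To} on the Vlasov-Poisson-Fokker-Planck system. Let $h$ be the relative perturbation of an equilibrium and let $\psi$ be the potential that it generates. In \cite{To} the linearized equation is written for $h+\psi$. The self-consistent force then disappears, except for the term $\partial_t\psi$, and the continuity equation bounds that term by the current. No smallness of the potential is needed. The associated norm $\|h\|^2+\|\nabla_x\psi\|^2$ is used in \cite{ADLT,To,GH}, and a related weight appears in \cite{Guo12}. We use a nonlinear form of this change of unknown: we compare $f$ with the Maxwell-Boltzmann distribution built on the \textit{actual} potential $\phi(t)$, and we take all barriers to be functions of $|v|^2/2-\phi(t)$.

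Two further difficulties have no counterpart in \cite{To}. Coulomb collisions are weak at large velocities, which we handle by the maximum principle, in the spirit of \cite{CSS,HST}. Moreover, the coefficients of $Q_e$ become singular at $v=0$ as $\e\to0$, so that the regularity theory of \cite{GIMV} is not uniform there. We prove a weighted De Giorgi estimate for this region. The remaining compact range of velocities is treated by a compactness argument, a method which in this field goes back to Guo \cite{Guo02}.

Section 2 states the results. Section 3 collects estimates for the collision coefficients, for linear kinetic equations and for the Poisson equation. In Section 4 we prove a Liouville theorem for the linearized electron system. Section 5 deals with the nonlinear system and the limit.

\section{Setting and main results}

We fix $m>5$ and $\nu\ge0$, and all constants may depend on them. Let $\jv:=(1+|v|^2)^{1/2}$ and
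$$\|u\|_k:=\|\jv^ku\|_{L^\infty(\T^3\times\R^3)}.$$
For a closed interval $I$ and an open set $U\subset\R^3$ we define
$$\cX(I,U):=\big\{u\in C(I;L^2_{loc}(\T^3\times U)):\ \nabla_vu\in L^2_{loc}(I\times\T^3\times U)\big\}.$$
By a \textit{solution} of \eqref{VPL} on $[0,T]$ we mean a pair $F,f\in\cX([0,T],\R^3)$ which solves \eqref{VPL} in the sense of distributions and satisfies
\begin{equation}\label{class}
c\,e^{-C\jv^2}\le F,f\le C\jv^{-m}
\end{equation}
for some $c,C>0$. These two constants may depend on the solution and on $\e$.

To a pair $(F,f)$ with potential $\phi$ we attach
\begin{equation}\label{defg}
\beta:=\frac{3}{\iint|v|^2f\,dxdv},\qquad M:=M_{\beta,\phi},\qquad g:=f-M .
\end{equation}

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item[(A1)] $F_0$ and $f_0$ have mass one and satisfy \eqref{class} for some $c,C>0$.
\item[(A2)] The function $g_0$ attached to $(F_0,f_0)$ satisfies $\|g_0\|_{m+8}\le\delta$.
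\end{itemize}
\end{assumption}

Assumption (A2) does not restrict the ions. For any $F_0$ as in (A1) and any $\beta_0>0$, the second equation of \eqref{ion} has a unique solution $\phi_0$ (see \cite{BGNS}), and $f_0=M_{\beta_0,\phi_0}$ gives $g_0=0$. We measure the size of a solution by a number $K\geq1$, which may be arbitrarily large, through the bounds
\begin{equation}\label{BK}
K^{-1}e^{-K\jv^2}\le F\le K\jv^{-m},\qquad K^{-1}\le\beta\le K.\tag{$B_K$}
\end{equation}

We write the electron equation in the fast time $s=t/\e$. Let
$$H:=\frac{|v|^2}{2}-\phi,\qquad\cT:=v\cdot\nabla_x+\nabla_x\phi\cdot\nabla_v,\qquad \cL u:=\partial_su+\cT u-Q(f,u)-Q_e(F,u).$$
Since $\cL f=0$, $\cT H=0$ and $Q(M,M)=0$, we have
\begin{equation}\label{eqg}
\cL g=Q(g,M)-\partial_sM+Q_e(F,M),\qquad\iint g\,dxdv=\iint|v|^2g\,dxdv=0 .
\end{equation}
We first study the system obtained from \eqref{eqg} by dropping the quadratic terms and setting $\e=0$. Then $\beta$, $\phi$ and the ion density $n=\int F\,dv$ do not depend on $s$, and the system is
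\begin{equation}\label{lin}
\begin{cases}
\partial_su+\cT u-Q(M,u)-n\dv_v(a(v)\nabla_vu)=Q(u,M)-M\theta[u]\quad\text{for }v\ne0,\\
\iint u\,dxdv=\iint|v|^2u\,dxdv=0.
\end{cases}
\end{equation}
Here $\theta[u]:=\alpha_1-\beta_1H+\beta\phi_1$, where $\phi_1(s,x)$ has mean zero and, with $j[u]:=\int vu\,dv$,
\begin{equation}\label{theta}
-\Delta_x\phi_1=\dv_xj[u],\qquad\beta_1(s)=-\frac{2\beta^2}{3}\int j[u]\cdot\nabla_x\phi\,dx,\qquad\iint M\theta[u]\,dxdv=0.
\end{equation}
The last condition determines $\alpha_1(s)$.

\begin{theorem}[\textbf{The linearized electron system}]\label{th:lin}
Let $\beta>0$, $\phi\in C^1(\T^3)$, and $n\in L^\infty(\T^3)$ with $\inf n>0$. If $u\in\cX((-\infty,0],\R^3\setminus\{0\})$ solves \eqref{lin} and $\sup_{s\le0}\|u(s)\|_m<\infty$, then $u=0$.
\end{theorem}

We now turn to \eqref{VPL}. The central estimate says that the electrons obey the Boltzmann relation as long as \eqref{BK} holds.

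\begin{theorem}[\textbf{The Boltzmann relation}]\label{th:el}
For every $K\ge1$ there are $\eta_0,C_0>0$ with the following property. Let Assumption \ref{ass} hold with $\delta\le\eta_0$, and let $\e(1+T)\le\eta_0$. Then every solution of \eqref{VPL} which satisfies \eqref{BK} on $[0,T]$ obeys
\begin{equation}\label{main}
\|f(t)-M_{\beta(t),\phi(t)}\|_m\le C_0\Big(\e+\frac{\delta}{(1+t/\e)^2}\Big),\qquad t\in[0,T].
\end{equation}
\end{theorem}

The next theorem has hypotheses on the initial data only.

\begin{theorem}[\textbf{The limit for large data}]\label{th:loc}
For every $K\ge1$ there are $T_*,\eta_*>0$ such that the following holds. Let the data satisfy \eqref{BK} and Assumption \ref{ass} with $\delta\le\eta_*$.
\begin{itemize}
\item[(i)] For every $\e\le\eta_*$ the system \eqref{VPL} has a solution on $[0,T_*]$. Every such solution satisfies $(B_{2K})$, and \eqref{main} with a constant depending only on $K$.
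\item[(ii)] Every sequence of such solutions with $\e\to0$ has a subsequence along which $F\to\bar F$ weakly-$*$ in $L^\infty$ and
$$\|f(t)-M_{\bar\beta(t),\bar\phi(t)}\|_m+\|\nabla_x\phi(t)-\nabla_x\bar\phi(t)\|_{L^\infty}\to0,\qquad t\in(0,T_*].$$
Here $(\bar F,\bar\beta,\bar\phi)$ is a distributional solution of \eqref{ion} with datum $F_0$ and with the energy $\cE$ of $(F_0,f_0)$. If $\nu>0$, then $F\to\bar F$ locally uniformly for $t>0$.
\end{itemize}
\end{theorem}

We call a solution of \eqref{ion} on $[0,T]$ \textit{regular} if $\bar F\in\cX([0,T],\R^3)$, $\bar\beta$ is continuous and positive, and
$$\sup_{t\le T}\big(\|\bar F\|_m+\|\nabla_v\bar F\|_{m+1}+\|\nabla_v^2\bar F\|_m+\|\nabla_x\bar\phi\|_{L^\infty}\big)<\infty .$$

\begin{theorem}[\textbf{Rate of convergence}]\label{th:rate}
Let $T>0$ be arbitrary, let $(\bar F,\bar\beta,\bar\phi)$ be a regular solution of \eqref{ion} on $[0,T]$, and put $\bar M:=M_{\bar\beta,\bar\phi}$. There are $\eta,C>0$, depending only on this solution and on $T$, with the following property. Let $(F_0,f_0)$ satisfy (A1), have energy $\cE$, and satisfy
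$$F_0=\bar F(0),\qquad\|f_0-\bar M(0)\|_{m+8}\le\delta\le\eta .$$
Then for $\e\le\eta$ the system \eqref{VPL} has a solution on $[0,T]$, and every solution satisfies
\begin{align*}
\|F(t)-\bar F(t)\|_m&\le C\e,\\
\|f(t)-\bar M(t)\|_m+\|\nabla_x\phi(t)-\nabla_x\bar\phi(t)\|_{L^\infty}&\le C\Big(\e+\frac{\delta}{(1+t/\e)^2}\Big),\qquad t\in[0,T].
\end{align*}
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item Neither $n-1$ nor $\phi$ is assumed to be small. The number $\delta$ need not tend to zero with $\e$, and the initial layer does not affect the rate for the ions.
\item We do assume that $\delta$ is small. On the fast scale the electrons solve a Landau equation on an interval of length $T/\e$. For general electron data, bounds on such intervals would require a large-data theory for the inhomogeneous Landau equation, which we do not provide.
\item We do not prove uniqueness for \eqref{VPL} in our class. The estimates hold for all of its solutions. The constants come from a compactness argument and are not explicit.
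\end{enumerate}
\end{remark}

\section{Preliminaries}

\subsection{The collision coefficients}

We write $|v|_\e:=(\e^2+|v|^2)^{1/2}$.

\begin{lemma}\label{lem:coef}
\leavevmode
\begin{itemize}
\item[(i)] For every $G$,
$$\jv\big(|A[G]|+|v^TA[G]v|\big)+\jv^2\big(|b[G]|+|\tr A[G]+b[G]\cdot v|\big)\le C\|G\|_m.$$
\item[(ii)] If $G\ge\mathbf 1_{|v|\le1}$, then $A[G]\ge c\jv^{-3}I$ and $\tr A[G]\ge c\jv^{-1}$.
\item[(iii)] Let $F$ satisfy the bounds in \eqref{BK}. With constants depending only on $K$,
\begin{gather*}
\frac{c\,\e^2}{|v|_\e^3}I\le A_\e[F]\le\frac{C}{|v|_\e}I,\qquad|b_\e[F]|\le\frac{C}{|v|_\e^2},\\
v^TA_\e[F]v\le\frac{C\e^2}{|v|_\e},\qquad|\tr A_\e[F]+b_\e[F]\cdot v|\le\frac{C\e}{|v|_\e^2}.
\end{gather*}
Moreover, $|A_\e[F]-na|+|b_\e[F]-nb|\le C_r\e$ for $|v|\ge r>0$, where $n=\int F\,dv$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The identities $a(z)z=0$ and $\tr a(z)=-b(z)\cdot z=2/|z|$ give
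$$v^TA[G]v=\int v_*^Ta(v-v_*)v_*\,G(v_*)dv_*,\qquad\tr A[G]+b[G]\cdot v=\int b(v-v_*)\cdot v_*\,G(v_*)dv_*.$$
We conclude with $\int|v-v_*|^{-i}\langle v_*\rangle^{2-m}dv_*\le C\jv^{-i}$ for $i=1,2$, which holds as $m-2>3$.

$(ii)$ For a unit vector $e$ we have $e^Ta(z)e=|z\times e|^2/|z|^3$. For $|v_*|\le1$ we have $|v-v_*|\le2\jv$. Finally,
$$\int_{|v_*|\le1}|(v-v_*)\times e|^2dv_*\ge\int_{|v_*|\le1}|v_*\times e|^2dv_*.$$
This proves the first bound. The second follows from $\tr a(z)=2/|z|$.

$(iii)$ The displayed bounds follow from $(i)$ and $(ii)$, because $A_\e[F](v)=\e^{-1}A[F](v/\e)$ and $b_\e[F](v)=\e^{-2}b[F](v/\e)$. For the last claim we use the mean value theorem where $|\e v_*|\le|v|/2$. In the remaining region we put $z=\e v_*$ and use $\e^{-3}F(z/\e)\le K\e^{m-3}|z|^{-m}$.
\end{proof}

For a function of the form $W=\Theta(H)$ we have
\begin{align}
Q(G,W)&=\Theta''\,v^TA[G]v+\Theta'\tr A[G]+8\pi G\Theta,\label{Qrad}\\
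Q_e(F,W)&=\Theta''\,v^TA_\e[F]v+\Theta'\big(\tr A_\e[F]+(1-\e^2)b_\e[F]\cdot v\big)+8\pi\e^{-1}F(v/\e)\Theta.\notag
\end{align}
Hence, under \eqref{BK},
\begin{equation}\label{Qerad}
|Q_e(F,W)|\le C_r\,\e\Big(\frac{|\Theta''|+|\Theta'|}{|v|}+\frac{|\Theta|}{|v|^m}\Big)\qquad\text{for }|v|\ge r .
\end{equation}
The following lemma provides the barriers at large velocities.

\begin{lemma}\label{lem:bar}
Let $\phi(s,x)$ be Lipschitz with $|\phi|\le\Lambda$. Let $G\ge\Lambda^{-1}\mathbf 1_{|v|\le1}$ and $\|G\|_m\le\Lambda$. Let $\Theta(s,y)>0$ be smooth for $y\ge1$, with
\begin{equation}\label{Theta}
\tfrac12\Theta\le-y\,\partial_y\Theta\le\Lambda\Theta,\qquad y^2\big(|\partial_y^2\Theta|+|\partial_s\Theta|\big)\le\Lambda\Theta .
\end{equation}
Then there are $c,R_0>0$, depending only on $\Lambda$, such that $W=\Theta(s,H)$ satisfies
$$\partial_sW+\cT W-Q(G,W)\ge\big(c|v|^{-3}-|\partial_s\phi|^2\big)W\qquad\text{for }|v|\ge R_0.$$
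\end{lemma}

\begin{proof}
For large $|v|$ the function $H$ is comparable to $|v|^2$. Since $\cT H=0$,
$$\partial_sW+\cT W=\partial_s\Theta-\partial_s\phi\,\partial_y\Theta\ge-\Big(\frac{\Lambda}{H^2}+\frac{\Lambda|\partial_s\phi|}{H}\Big)W\ge-\big(C|v|^{-4}+|\partial_s\phi|^2\big)W.$$
By \eqref{Qrad} and Lemma \ref{lem:coef}, $-Q(G,W)\ge(2c|v|^{-3}-C|v|^{-4})W$. We add the two inequalities.
\end{proof}

\subsection{Linear kinetic equations}

Let $u\in\cX(I,U)$ satisfy $(\partial_t+v\cdot\nabla_x)u=\dv_vG_1+G_0$ with $G_0,G_1\in L^2_{loc}$. If $\zeta'$ is Lipschitz and piecewise $C^1$, then
\begin{equation}\label{chain}
(\partial_t+v\cdot\nabla_x)\zeta(u)=\dv_v\big(\zeta'(u)G_1\big)-\zeta''(u)\,G_1\cdot\nabla_vu+\zeta'(u)G_0 .
\end{equation}
This standard chain rule follows from the parabolic one after mollification in $x$, which commutes with $v\cdot\nabla_x$. The same argument shows that the time continuity required in $\cX$ follows from $u,\nabla_vu\in L^2_{loc}$ and the equation; compare \cite[Appendix A]{De}.

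We consider operators
$$\cP u:=\partial_tu+v\cdot\nabla_xu-\dv_v(A\nabla_vu-Bu)$$
whose coefficients satisfy
\begin{equation}\label{P}
A=A^T\ge0,\qquad|A|+|\dv_vA|+|B|+|\dv_vB|\le\Lambda .
\end{equation}
The ion operator
$$\cP_iu:=\partial_tu+v\cdot\nabla_xu-\nabla_x\phi\cdot\nabla_vu-\nu Q(F,u)-Q_i(f,u)$$
is of this form with $\Lambda=C(\|F\|_m+\|f\|_m)$, uniformly in $\e$. The electron operator $\cL$ is of this form in the time $s$, with $\Lambda=C\e^{-2}(\|F\|_m+\|f\|_m)$. On each set $\{|v|\ge r\}$ its coefficients are bounded uniformly in $\e$.

\begin{lemma}\label{lem:max}
Let $I=[t_0,t_1]$, $u\in\cX(I,U)$ and $\cP u\in L^2_{loc}$, where \eqref{P} holds for $v\in U$.
\begin{itemize}
\item[(i)] Let $U$ be $\R^3$, an annulus, or the exterior of a ball. Suppose that $u_+\in L^2$, that $\cP u\le0$, and that $u\le0$ at $t=t_0$ and for $v$ near $\partial U$. Then $u\le0$.
\item[(ii)] Let $U=\R^3$ and $u\in L^2$. With $L=C\Lambda$,
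\begin{equation}\label{upper}
\|u(t)\|_m\le e^{L(t-t_0)}\Big(\|u(t_0)\|_m+\int_{t_0}^t\|\cP u\|_m\,dt'\Big).
\end{equation}
If $\cP u=0$ and $u(t_0)\ge c\,e^{-\lambda\jv^2}$ with $\lambda\ge1$, then
\begin{equation}\label{lower}
u(t)\ge c\exp\big(-\lambda e^{L(t-t_0)}\jv^2\big).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We extend $q=u_+^2/2$ by zero outside $U$. By \eqref{chain},
$$(\partial_t+v\cdot\nabla_x)q\le\dv_v(A\nabla_vq-Bq)-q\dv_vB.$$
We test with a cutoff $\chi(v/R)$ and move all derivatives onto it. As $R\to\infty$ we get $\|q(t)\|_{L^1}\le\Lambda\int_{t_0}^t\|q\|_{L^1}dt'$. Hence $q=0$.

$(ii)$ We have $|\cP\jv^{-m}|\le C\Lambda\jv^{-m}$. So the product of $\jv^{-m}$ and the right-hand side of \eqref{upper} is an upper barrier for $\pm u$. Next, let $W$ be the right-hand side of \eqref{lower} and let $\lambda_t=\lambda e^{L(t-t_0)}$. Then
$$\frac{\cP W}{W}=-L\lambda_t\jv^2+2\lambda_t\tr A-4\lambda_t^2v^TAv-2\lambda_t(B-\dv_vA)\cdot v+\dv_vB\le0 .$$
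Both claims now follow from $(i)$.
\end{proof}

Since \eqref{upper} can be started at any time, it has the following consequence:
\begin{equation}\label{runsup}
\text{if $\|u\|_m$ and $\|\cP u\|_m$ are bounded, then $t\mapsto\sup_{[t_0,t]}\|u\|_m$ is continuous.}
\end{equation}

We quote two results from the De Giorgi theory for kinetic equations.

\begin{theorem}[\cite{PP,GIMV,GM}]\label{th:DG}
Let $I=[t_0,t_1]$.
\begin{itemize}
\item[(i)] Let $u\in\cX(I,U)$. Suppose that \eqref{P}, $A\ge\Lambda^{-1}I$ and $|u|+|\cP u|\le\Lambda$ hold for $v\in U$. Then $u$ is H\"older continuous on every compact subset of $(t_0,t_1]\times\T^3\times U$. The exponent and the norm depend only on $\Lambda$ and on these sets.
\item[(ii)] There are universal constants $p>2$ and $C$ with the following property. Let $t_1-t_0\le1$, and let $0\le z\in\cX(I,\R^3)$ vanish at $t=t_0$ and for $|v|\ge1$. If $(\partial_t+v\cdot\nabla_x)z\le\dv_vG_1+G_0$, then
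$$\|z\|_{L^p}\le C\big(\|\nabla_vz\|_{L^2}+\|G_1\|_{L^2}+\|G_0\|_{L^2}\big),$$
where the norms are taken on $I\times\T^3\times\R^3$.
\end{itemize}
\end{theorem}

Part $(i)$ is \cite[Theorem 3]{GIMV}. Part $(ii)$ is the gain of integrability for subsolutions of the Kolmogorov equation, see \cite[Section 2]{GIMV} and \cite{GM}. It takes the above form after a partition of unity in $x$ and after subtracting $\Delta_vz$ from both sides. In the situation of $(i)$, the identity \eqref{chain} with $\zeta(u)=u^2$ also bounds $\nabla_vu$ in $L^2(I\times\T^3\times U')$ for $U'\Subset U$. We call this the \textit{local energy estimate}.

Theorem \ref{th:DG}$\,(i)$ is not uniform in $\e$ near $v=0$, where $A_\e[F]$ has size $1/|v|_\e$. The next lemma is our substitute.

\begin{lemma}\label{lem:small}
For every $\Lambda\ge1$ there are $r_0\in(0,\frac12)$ and $\gamma,C>0$ with the following property. Let $r\le r_0$, $U=\{|v|<2r\}$, and $I=[s_0,s_1]$ with $s_1-s_0\le1$. Let $u\in\cX(I,U)$ solve
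$$\partial_su+v\cdot\nabla_xu+E(s,x)\cdot\nabla_vu=\dv_v(A\nabla_vu-Y)+S,$$
where $A=A^T$ and $Y$ are bounded and, for some $\Gamma>0$,
$$|E|\le\Lambda,\qquad\Lambda^{-1}I\le A\le\frac{\Lambda}{|v|}I,\qquad Y^TA^{-1}Y\le\frac{\Gamma^2}{|v|},\qquad|S|\le\Gamma .$$
If $u\le l_0$ at $s=s_0$ and for $r\le|v|<2r$, then $u\le l_0+Cr^\gamma\Gamma$.
\end{lemma}

\begin{proof}
We may assume $l_0=0$ and $\Gamma=1$. Let $d\mu=|v|^{-1}dsdxdv$ and $Z(l):=\mu(\{u>l\})$ for $l\geq0$. Then $Z(0)\le2\pi r^2$, and $Z(l)$ also bounds the Lebesgue measure of $\{u>l\}$. The function $u_l:=(u-l)_+$ vanishes at $s_0$ and for $|v|\ge r$.

Let $D_l:=\int\nabla_vu_l^TA\nabla_vu_l\,dsdxdv$. By \eqref{chain} for $u_l^2/2$, the Cauchy-Schwarz inequality and the Poincar\'e inequality in $v$,
$$D_l\le\int(Y\cdot\nabla_vu_l+Su_l)\,dsdxdv\le CD_l^{1/2}Z(l)^{1/2}.$$
Therefore
\begin{equation}\label{Dl}
\Lambda^{-1}\|\nabla_vu_l\|_{L^2}^2\le D_l\le CZ(l).
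\end{equation}

Because of the flux $Y$ we use a smoothed truncation, as in \cite{Zhu}. For $\sigma\in(0,1]$ let $\zeta(u):=(u_l^2+\sigma^2)^{1/2}-\sigma$. Then $0\le\zeta'\le\mathbf 1_{u>l}$ and $0\le\zeta''\le\sigma^{-1}\mathbf 1_{u>l}$. Since $(Y-A\nabla_vu)\cdot\nabla_vu\le\frac14Y^TA^{-1}Y$, the chain rule gives $(\partial_s+v\cdot\nabla_x)\zeta(u)\le\dv_vG_1+G_0$ with
$$G_1=\zeta'(u)(A\nabla_vu-Y),\qquad G_0=\zeta'(u)(S-E\cdot\nabla_vu)+\frac{\mathbf 1_{u>l}}{4\sigma|v|}.$$
We have $|A\nabla_vu|^2\le\Lambda|v|^{-1}\nabla_vu^TA\nabla_vu$ and $|Y|^2\le\Lambda|v|^{-2}$. So \eqref{Dl} yields
$$\big\||v|G_1\big\|_{L^2}+\big\||v|G_0\big\|_{L^2}\le C\sigma^{-1}Z(l)^{1/2}.$$
The function $z=|v|^2\zeta(u)$ satisfies
$$(\partial_s+v\cdot\nabla_x)z\le\dv_v(|v|^2G_1)+|v|^2G_0-2v\cdot G_1.$$
Theorem \ref{th:DG}$\,(ii)$, Hardy's inequality in $v$ and \eqref{Dl} now give
$$\big\||v|^2\zeta(u)\big\|_{L^p}+\big\||v|^{-1}\zeta(u)\big\|_{L^2}\le C\sigma^{-1}Z(l)^{1/2}.$$

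Let $\lambda=1/(2p+2)$ and $q=2(1-\lambda)+p\lambda>2$. Then $-2(1-\lambda)+2p\lambda=-1$, and H\"older's inequality shows
$$\int\zeta(u)^qd\mu\le\big\||v|^{-1}\zeta(u)\big\|_{L^2}^{2(1-\lambda)}\big\||v|^2\zeta(u)\big\|_{L^p}^{p\lambda}\le C\sigma^{-q}Z(l)^{q/2}.$$
On $\{u>l+\sigma\}$ we have $\zeta(u)\ge(\sqrt2-1)\sigma$. Hence
$$Z(l+\sigma)\le C\sigma^{-2q}Z(l)^{q/2}\qquad\text{for }l\geq0,\ 0<\sigma\le1.$$
Put $\gamma=(q-2)/(2q)$, $d=C_1r^\gamma$ and $l_k=d(1-2^{-k})$. We choose $C_1$ large, and then $r_0$ so small that $d\le1$. By induction, $Z(l_k)\le2\pi r^2\,2^{-4qk/(q-2)}$ for all $k$. Thus $Z(d)=0$.
\end{proof}

\subsection{The Poisson equation}

We show that the last two equations of \eqref{ion} determine the temperature and the potential in a Lipschitz way.

\begin{lemma}\label{lem:poi}
For $i=1,2$ let $\Lambda^{-1}\le\beta_i\le\Lambda$, and let $\phi_i$ have mean zero with $\|\nabla_x\phi_i\|_{L^\infty}\le\Lambda$. Put
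$$\rho_i:=\frac{e^{\beta_i\phi_i}}{\int e^{\beta_i\phi_i}dx},\qquad r_i:=-\Delta_x\phi_i+\rho_i,\qquad\cU_i:=\frac{3}{2\beta_i}+\frac12\|\nabla_x\phi_i\|_{L^2}^2,$$
and $\psi:=\phi_1-\phi_2$. Then, with $C=C(\Lambda)$,
\begin{align}
|\beta_1-\beta_2|+\|\nabla_x\psi\|_{L^2}&\le C\big(\|r_1-r_2\|_{H^{-1}}+|\cU_1-\cU_2|\big),\label{poi1}\\
\|\nabla_x\psi\|_{L^\infty}&\le C\big(\|r_1-r_2\|_{L^\infty}+|\cU_1-\cU_2|\big).\label{poi2}
\end{align}
\end{lemma}

\begin{proof}
Let
$$\Psi:=\beta_1\phi_1-\beta_2\phi_2=\frac{\beta_1+\beta_2}{2}\psi+\frac{\beta_1-\beta_2}{2}(\phi_1+\phi_2).$$
Since $\rho_1$ and $\rho_2$ have the same mass, $\int(\rho_1-\rho_2)\Psi\,dx=\int(\rho_1-\rho_2)\log(\rho_1/\rho_2)\,dx\ge0$. We insert $\rho_1-\rho_2=r_1-r_2+\Delta_x\psi$, integrate by parts, and use
$$\frac12\int\nabla_x\psi\cdot\nabla_x(\phi_1+\phi_2)\,dx=\cU_1-\cU_2+\frac{3(\beta_1-\beta_2)}{2\beta_1\beta_2}.$$
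The result is
$$\frac{\beta_1+\beta_2}{2}\|\nabla_x\psi\|_{L^2}^2+\frac{3(\beta_1-\beta_2)^2}{2\beta_1\beta_2}\le\int(r_1-r_2)\Psi\,dx-(\beta_1-\beta_2)(\cU_1-\cU_2).$$
As $\|\Psi\|_{H^1}\le C(\|\nabla_x\psi\|_{L^2}+|\beta_1-\beta_2|)$, this proves \eqref{poi1}. Next,
$$\|\Delta_x\psi\|_{L^p}\le C\big(\|\psi\|_{L^p}+|\beta_1-\beta_2|+\|r_1-r_2\|_{L^p}\big).$$
We take $p=4$ and use $H^1\subset L^4$ and $W^{2,4}\subset W^{1,\infty}$. This gives \eqref{poi2}.
\end{proof}

For a solution of \eqref{VPL}, the quantities which this lemma attaches to $(\beta,\phi)$ are
\begin{equation}\label{rU}
r=n-\int g\,dv,\qquad\cU=\cE-\iint\frac{|v|^2}{2}F\,dxdv.
\end{equation}

\section{The linearized electron system}

Throughout this section $u$ is as in Theorem \ref{th:lin}, and constants may depend on it. We denote the two sides of the first equation in \eqref{lin} by $\cL_0u$ and $S$. By \eqref{Qrad}, Lemma \ref{lem:coef} and \eqref{theta},
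\begin{equation}\label{Slin}
|S|\le C\jv^2M.
\end{equation}
Here we used that the gradient of the Green function of $\T^3$ is integrable. Since $a(v)v=0$, the operator $\dv_v(a(v)\nabla_v\,\cdot)$ annihilates radial functions of $v$ and commutes with multiplication by them.

\subsection{Gaussian decay}

\begin{lemma}\label{lem:gauss}
We have $|u|\le Ce^{-3\beta H/4}$ for all $s\le0$.
\end{lemma}

\begin{proof}
The identity $Q(M,M)=0$ reads $\beta^2v^TA[M]v=\beta\tr A[M]-8\pi M$. Hence $W_1:=e^{-3\beta H/4}$ satisfies, for large $|v|$,
$$\cL_0W_1=-Q(M,W_1)=\Big(\frac{3\beta}{16}\tr A[M]-\frac{7\pi}{2}M\Big)W_1\ge\jv^2M.$$
For $s\ge s_0$ let $W_2:=H^{-m/2}\big(1+(s-s_0)/H^2\big)^{-1}$. Its profile satisfies \eqref{Theta}, because $m/2-2>1/2$. Lemma \ref{lem:bar} gives $\cL_0W_2\ge0$ for large $|v|$.

We fix a large $R$. If $C$ is large, independently of $s_0$, then $|u|\le C(W_1+W_2)$ holds for $R\le|v|\le2R$, and also at $s=s_0$ for $|v|\ge R$. By \eqref{Slin} and Lemma \ref{lem:max}$\,(i)$ it holds for all $|v|\ge R$ and $s\in[s_0,0]$. Now we let $s_0\to-\infty$, so that $W_2\to0$ pointwise.
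\end{proof}

\subsection{The Lyapunov functional}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(M\,dxdv)$, and let $w:=u/M$. By Lemma \ref{lem:gauss}, $w^2M\le Ce^{-\beta H/2}$. In particular $\|w(s)\|$ is bounded. With a star denoting evaluation at $v_*$, we define
\begin{align*}
D[w]:={}&\frac12\iiint MM_*\,(\nabla_vw-\nabla_vw_*)^Ta(v-v_*)(\nabla_vw-\nabla_vw_*)\,dxdvdv_*\\
&+\iint nM\,\nabla_vw^Ta(v)\nabla_vw\,dxdv .
\end{align*}
Given $s_0<0$, we put
$$\psi(s):=\int_{s_0}^s\phi_1\,ds',\qquad P(s):=\int_{s_0}^s\theta[u]\,ds',\qquad h:=w+P.$$
Then $w=h-\beta\psi$ up to a linear combination of $1$ and $H$. So $w$ is the unknown $h+\psi$ of \cite{To}, written for negative charges.

\begin{lemma}\label{lem:lyap}
For all $s_0\le s\le0$,
\begin{equation}\label{lyap}
\|h(s)\|^2+\beta\|\nabla_x\psi(s)\|_{L^2}^2+2\int_{s_0}^sD[w]\,ds'=\|w(s_0)\|^2 .
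\end{equation}
Moreover, $\|w(s)\|\le C\|w(s_0)\|$ with $C$ independent of $s$ and $s_0$.
\end{lemma}

\begin{proof}
Since $b[M]=-\beta A[M]v$, the equation for $w$ is
$$M(\partial_s+\cT)w=\dv_v\big(M(A[M]+na)\nabla_vw\big)+S,\qquad v\ne0.$$
Let $\chi$ be a smooth cutoff which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\chi_R(v):=\chi(|v|/R)\big(1-\chi(R|v|)\big)$. We apply the chain rule to $w^2/2$ and test with $\chi_R$. The terms in which $\chi_R$ is differentiated are
$$\frac12\iint w^2\Big(M\nabla_x\phi\cdot\nabla_v\chi_R+\dv_v\big(MA[M]\nabla_v\chi_R\big)\Big)dxdv.$$
They tend to zero as $R\to\infty$. Indeed, the region $|v|\le2/R$ contributes $O(R^2R^{-3})$, and Lemma \ref{lem:gauss} controls the region $|v|\ge R$. We obtain
\begin{equation}\label{en1}
\frac12\frac{d}{ds}\|w\|^2+\iint M\nabla_vw^T(A[M]+na)\nabla_vw\,dxdv=\iint wQ(u,M)\,dxdv-\langle w,\theta[u]\rangle .
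\end{equation}

In particular, $\nabla_vw$ is square integrable near $v=0$. As $w$ is bounded there, $\nabla_vw$ is the distributional gradient on all of $\R^3$. We have $\beta A[u]v+b[u]=a*(\beta vu+\nabla_vu)=a*(M\nabla_vw)$. Hence $Q(u,M)=-\dv_v\big(M\,a*(M\nabla_vw)\big)$, and
$$\int wQ(u,M)\,dv=\iint MM_*\nabla_vw^Ta(v-v_*)\nabla_vw_*\,dvdv_*.$$
The double integral converges absolutely by the Cauchy-Schwarz inequality. Symmetrizing in $v$ and $v_*$, we rewrite \eqref{en1} as
\begin{equation}\label{en2}
\frac12\frac{d}{ds}\|w\|^2+D[w]=-\langle w,\partial_sP\rangle .
\end{equation}

Next, $\partial_s(Mh)+\cT u$ equals the sum of the three collision terms in \eqref{lin}. We test this equation with $\varphi(x)\chi_R$ and with $H\chi_R$, and let $R\to\infty$. The collision terms conserve mass and energy. Therefore $\langle h,1\rangle$ and $\langle h,H\rangle$ are constant, and
$$\partial_s\int Mh\,dv=-\dv_xj[u]=\Delta_x\partial_s\psi.$$
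Consequently, for $c_0,c_1\in\R$ and $\varphi\in H^1(\T^3)$,
$$\langle h(s)-h(s_0),\,c_0+c_1H+\varphi\rangle=-\int\nabla_x\psi(s)\cdot\nabla_x\varphi\,dx.$$
Both $\partial_sP$ and $P$ have this form, with $\varphi=\beta\partial_s\psi$ and $\varphi=\beta\psi$ respectively. Using first the one and then the other, we find
\begin{align*}
\int_{s_0}^s\langle h-P,\partial_sP\rangle\,ds'&=\langle h(s_0),P(s)\rangle-\frac\beta2\|\nabla_x\psi\|_{L^2}^2-\frac12\|P\|^2\\
&=\langle h,P\rangle+\frac\beta2\|\nabla_x\psi\|_{L^2}^2-\frac12\|P\|^2=\frac12\Big(\|h\|^2-\|w\|^2+\beta\|\nabla_x\psi\|_{L^2}^2\Big).
\end{align*}
Together with \eqref{en2} this is \eqref{lyap}.

Finally, we write $w=h-\beta\psi+c_0+c_1H$. The constraints $\langle w,1\rangle=\langle w,|v|^2\rangle=0$ form a linear system for $(c_0,c_1)$. Its determinant is half the variance of $|v|^2$ under $M$, which is positive. Thus $\|w\|\le C\|h-\beta\psi\|$. The last claim follows from \eqref{lyap} and the Poincar\'e inequality for $\psi$.
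\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:lin}}]
Letting $s_0\to-\infty$ in \eqref{lyap}, we see that $\int_{-\infty}^0D[w]\,ds<\infty$. Consider the translates $u(\cdot-k)$, $k\in\mathbb N$. By Theorem \ref{th:DG}$\,(i)$, a subsequence converges locally uniformly on $\{s\le0,\ v\ne0\}$. By the local energy estimate, the velocity gradients converge weakly in $L^2_{loc}$. The limit $\tilde u=M\tilde w$ solves \eqref{lin}, since the nonlocal terms converge by dominated convergence. By lower semicontinuity, $D[\tilde w]=0$ for almost every $s$.

The vanishing of the second term of $D$ means that $\nabla_v\tilde w=c_1(s,x,v)\,v$ with a scalar $c_1$. The vanishing of the first term means that $c_1v-c_{1*}v_*$ is parallel to $v-v_*$. For linearly independent $v$ and $v_*$ this forces $c_1=c_{1*}$. Hence
$$\tilde w=c_0(s,x)+c_1(s,x)H.$$
It follows that the collision terms in \eqref{lin} cancel, that $j[\tilde u]=0$, and that $\theta[\tilde u]=0$. So $\partial_s\tilde w+\cT\tilde w=0$. The part of this equation which is odd in $v$ is $v\cdot(\nabla_xc_0+H\nabla_xc_1)=0$. Thus $c_0$ and $c_1$ do not depend on $x$, and the two constraints in \eqref{lin} give $\tilde w=0$.

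By Lemma \ref{lem:gauss} and dominated convergence, $\|w(-k)\|\to0$ along the subsequence. Lemma \ref{lem:lyap} then gives $\|w(s)\|\le C\|w(-k)\|\to0$ for every $s\le0$.
\end{proof}

\section{The nonlinear system and the massless electron limit}

\subsection{Local existence and balance laws}

\begin{lemma}\label{lem:ex}
Let (A1) hold. Then \eqref{VPL} has a solution on $[0,\tau]$, where $\tau>0$ depends only on $\e$ and on an upper bound $\Lambda_0$ for $\|F_0\|_m$ and $\|f_0\|_m$.
\end{lemma}

\begin{proof}
Let $F_0,f_0\ge ce^{-\lambda\jv^2}$ with $\lambda\ge1$. Let $L$ be a rate, in the time $t$, for which Lemma \ref{lem:max}$\,(ii)$ applies to $\cP_i$ and $\cL$ whenever their coefficients are built from functions with $\|\cdot\|_m\le2\Lambda_0$. Put $\tau=(\log2)/L$. Let $\mathcal C$ be the closed convex set of pairs $(\tilde F,\tilde f)\in L^2([0,\tau]\times\T^3\times\R^3)^2$ such that
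$$c\exp(-\lambda e^{Lt}\jv^2)\le\tilde F,\tilde f\le\Lambda_0e^{Lt}\jv^{-m}.$$
Given such a pair, we build $\cP_i$ and $\cL$ from it, subtracting the mean from the right-hand side of the Poisson equation. By Lemma \ref{lem:coef}$\,(ii)$, both diffusion matrices are locally uniformly elliptic.

The linear problems $\cP_iF=0$ and $\cL f=0$ with data $(F_0,f_0)$ have solutions in $L^2\cap\cX$ by J.-L. Lions' theorem, as in \cite[Appendix A]{De}. Indeed, $\int\varphi B\cdot\nabla_v\varphi\,dv=-\frac12\int\varphi^2\dv_vB\,dv$. So, after multiplication of the unknown by a decaying exponential in time, the bilinear form is coercive on test functions for the norm $(\int\varphi^2+\nabla_v\varphi^TA\nabla_v\varphi)^{1/2}$. By Lemma \ref{lem:max} these solutions are unique and $(F,f)\in\mathcal C$.

The image of the map $(\tilde F,\tilde f)\mapsto(F,f)$ is relatively compact, by Theorem \ref{th:DG}$\,(i)$ and the upper bound. If a sequence converges in $\mathcal C$, the coefficients stay bounded and converge in $L^2_{loc}$. The local energy estimate and uniqueness then show that the map is continuous. Schauder's theorem gives a fixed point. The equations are in divergence form, so both masses remain equal to one and the subtracted mean is zero.
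\end{proof}

\begin{lemma}\label{lem:bal}
Let $(F,f)$ be a solution, $J:=\int vF\,dv$ and $j:=\int vf\,dv=j[g]$. Then $\cE$ is constant, and
\begin{gather}
\partial_tn+\dv_xJ=0,\qquad-\e\Delta_x\partial_t\phi=\dv_x(j-\e J),\label{bal1}\\
\e\frac{d}{dt}\frac{3}{2\beta}=\int j\cdot\nabla_x\phi\,dx+\e X,\qquad\frac{d}{dt}\iint\frac{|v|^2}{2}F\,dxdv=-\int J\cdot\nabla_x\phi\,dx-X,\label{bal2}
\end{gather}
where $|X|\le C\|F\|_m\|f\|_m$.
\end{lemma}

\begin{proof}
Since $m>5$, we may test the equations with $\varphi(t,x)$ and with $|v|^2/2$. The first choice gives the two continuity equations, and hence \eqref{bal1}. For the second choice we use $\tr a(z)=-b(z)\cdot z$. The operators $Q(F,F)$ and $Q(f,f)$ contribute nothing. The operators $Q_e$ and $Q_i$ contribute $\e X$ and $-X$, where
$$X:=\iiint f(v)F(v_*)\,b(v-\e v_*)\cdot(v_*+\e v)\,dxdvdv_*.$$
Integrating first in $v$ gives the bound on $X$. By \eqref{bal1}, the derivative of the field energy is $\int(J-j/\e)\cdot\nabla_x\phi\,dx$. So $\cE$ is constant.
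\end{proof}

\subsection{Estimates for the electrons}

In this subsection all functions are expressed in the fast time $s$, and constants depend only on $K$ unless indicated otherwise. We consider a solution which satisfies Assumption \ref{ass}, the bounds \eqref{BK} for $s\in[0,\bar s]$, and
\begin{equation}\label{boot}
\e\le\eta_1,\qquad\sup_{[0,\bar s]}\|g\|_m\le\eta_1,\qquad\int_0^{\bar s}(\|g\|_m+\e)^2ds\le1 .
\end{equation}
The number $\eta_1=\eta_1(K)\le1$ will be chosen small.

We first record some consequences. The Green function of $\T^3$ is bounded below and $f\geq0$, so $\phi\le C$. Jensen's inequality gives $\int e^{\beta\phi}dx\ge1$. Using only \eqref{BK} and $\|g\|_m\le1$, we deduce
\begin{equation}\label{fb}
\|f\|_m+\|\Delta_x\phi\|_{L^\infty}+\|\phi\|_{W^{1,\infty}}\le C.
\end{equation}
For small $\eta_1$ it follows that $f\ge c\,\mathbf 1_{|v|\le1}$. Differentiating $\log M$ and using Lemma \ref{lem:bal} and $\iint M\,dxdv=1$, we obtain
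\begin{equation}\label{dM}
|\partial_s\beta|+\|\partial_s\phi\|_{L^\infty}\le C(\|g\|_m+\e),\qquad\big|\partial_sM-M\theta[g]\big|\le C\e\jv^2M.
\end{equation}
Here $\theta$ is defined by \eqref{theta} with the current values of $\beta$ and $\phi$. Then \eqref{eqg}, \eqref{Qrad} and \eqref{Qerad} give
\begin{equation}\label{src}
|Q(g,M)-\partial_sM|\le C(\|g\|_m+\e)\jv^2M,\qquad|Q_e(F,M)|\le C_r\e M\quad\text{for }|v|\ge r.
\end{equation}

We define $\kappa(s):=\e+\delta(1+s)^{-2}$ and
$$N:=\sup_{s\le\bar s}\frac{\|g(s)\|_m}{\kappa(s)},\qquad N_R:=\sup\Big\{\frac{|g(s,x,v)|}{\kappa(s)}:\ 0<s\le\bar s,\ x\in\T^3,\ \frac1R\le|v|\le2R\Big\}.$$
Both numbers are finite because $\kappa\geq\e$. Note that $g$ is continuous for $s>0$ by Theorem \ref{th:DG}.

\begin{lemma}\label{lem:red}
If $\eta_1$ is small, there are $R$ and $C_1$, depending only on $K$, such that $N\le C_1(1+N_R)$.
\end{lemma}

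\begin{proof}
In this proof $C$ does not depend on $R$.

\textit{Large velocities.} Let $\Theta(s,y):=y^{-m/2-4}\kappa(s/y^2)$ and $W:=\Theta(s,H)$. We have $0\le-\kappa'(s)\le2\kappa(s)/(1+s)$ and $0\le\kappa''(s)\le6\kappa(s)/(1+s)^2$. Hence \eqref{Theta} holds with a constant depending only on $m$. For $y\ge1$ we also have $\kappa(s)\le\kappa(s/y^2)\le y^4\kappa(s)$. So, for large $|v|$,
\begin{equation}\label{W}
c\,\kappa(s)\jv^{-m-8}\le W\le C\kappa(s)\jv^{-m}.
\end{equation}
By \eqref{Qerad}, $|Q_e(F,W)|\le C\e|v|^{-3}W$. Put
$$\tilde W:=W\exp\Big(\int_0^s\|\partial_s\phi\|_{L^\infty}^2ds'\Big).$$
By \eqref{boot} and \eqref{dM} we have $W\le\tilde W\le CW$. If $\eta_1$ is small, Lemma \ref{lem:bar} gives $\cL\tilde W\ge c|v|^{-3}\tilde W$ for $|v|\ge R_0$. Now \eqref{src}, \eqref{W} and the Gaussian decay of $M$ show that
$$|\cL g|\le C(N+1)\kappa(s)\jv^2M\le\frac{C(N+1)}{R}\,\cL\tilde W\qquad\text{for }|v|\ge R\ge R_0.$$
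Moreover, $|g|\le C\tilde W$ at $s=0$ by (A2), and $|g|\le C_RN_R\tilde W$ for $R\le|v|\le2R$. Lemma \ref{lem:max}$\,(i)$ and \eqref{W} yield
\begin{equation}\label{far}
\jv^m|g|\le\Big(C+C_RN_R+\frac{C(N+1)}{R}\Big)\kappa(s)\qquad\text{for }|v|\ge R.
\end{equation}

\textit{Small velocities.} For $|v|\le1$ we write \eqref{eqg} as $\partial_sg+\cT g=\dv_v(A\nabla_vg-Y)+S$, with
$$A=A[f]+A_\e[F],\qquad Y=b[f]g+\beta MA_\e[F]v+\e^2b_\e[F]f,\qquad S=Q(g,M)-\partial_sM.$$
Lemma \ref{lem:coef} gives $cI\le A\le C|v|^{-1}I$. We use $A^{-1}\le CI$ for the first term of $Y$, and $A^{-1}\le A_\e[F]^{-1}$ for the other two. This gives
$$Y^TA^{-1}Y\le C\Big(\|g\|_m^2+v^TA_\e[F]v+\e^4\,\frac{|v|_\e^3}{\e^2}\,|b_\e[F]|^2\Big)\le\frac{C(\|g\|_m+\e)^2}{|v|}.$$
Fix $s_1\le\bar s$. If $s_1\le1$, we apply Lemma \ref{lem:small} with $r=1/R$ to $\pm g$ on $[0,s_1]$. If $s_1>1$, we apply it to $\pm(s-s_1+1)g$ on $[s_1-1,s_1]$; the time factor adds $\pm g$ to the source. On either interval $\kappa\le4\kappa(s_1)$. So we may take $l_0=4(1+N_R)\kappa(s_1)$ and $\Gamma=C(N+1)\kappa(s_1)$. We get
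\begin{equation}\label{near}
|g|\le\big(4+4N_R+CR^{-\gamma}(N+1)\big)\kappa(s)\qquad\text{for }|v|\le1/R.
\end{equation}

Together, \eqref{far} and \eqref{near} give $N\le C_R(1+N_R)+C(R^{-1}+R^{-\gamma})N$. We fix $R$ so large that the last term is at most $N/2$.
\end{proof}

\begin{lemma}\label{lem:apriori}
There are $\eta_1$ and $C_0$, depending only on $K$, such that \eqref{boot} implies $N\le C_0$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of solutions satisfying Assumption \ref{ass}, \eqref{BK} and \eqref{boot}, indexed by $k$, for which
$$\e_k\to0,\qquad\sup\|g_k\|_m\to0,\qquad N_k\to\infty .$$
By Lemma \ref{lem:red}, for large $k$ there are $s_k>0$, $x_k$ and $v_k$ with $1/R\le|v_k|\le2R$ such that
$$|g_k(s_k,x_k,v_k)|\ge\frac{\lambda_k}{3C_1},\qquad\text{where }\lambda_k:=N_k\kappa_k(s_k).$$
Note that $\e_k/\lambda_k\le1/N_k\to0$. We put $u_k(s):=g_k(s_k+s)/\lambda_k$ for $-s_k\le s\le0$, and $u_k(s):=0$ for $s<-s_k$. We shift the time in all other functions in the same way. Then
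\begin{equation}\label{uk}
|u_k(0,x_k,v_k)|\ge\frac{1}{3C_1},\qquad\|u_k(s)\|_m\le\Big(\frac{1+s_k}{1+s_k+s}\Big)^2\quad\text{for }-s_k\le s\le0.
\end{equation}
Below we pass to subsequences without further mention. We may assume that $s_k$ converges in $[0,\infty]$.

\textit{The coefficients.} By \eqref{fb} and \eqref{dM}, $\beta_k\to\beta$ and $\phi_k\to\phi$ in $C^1(\T^3)$, locally uniformly in $s$, and the limits do not depend on $s$. Hence $f_k$ and $M_k$ converge to $M:=M_{\beta,\phi}$ in $\|\cdot\|_m$. The ion densities satisfy $c\le n_k\le C$ and $\partial_sn_k=-\e_k\dv_xJ_k$. So they converge weakly-$*$ to a function $n(x)\ge c$.

\textit{Compactness.} For $s>-s_k$, by \eqref{eqg}, \eqref{dM} and \eqref{src},
\begin{equation}\label{equk}
\cL_ku_k=Q(u_k,M_k)-M_k\theta_k[u_k]+O(\e_k/\lambda_k),
\end{equation}
locally uniformly in $v\ne0$. On compact subsets of $\{s\le0,\ v\neq0\}$ the coefficients and the right-hand side are bounded, and the diffusion matrix is elliptic, uniformly in $k$. Theorem \ref{th:DG}$\,(i)$ therefore gives uniform local H\"older bounds away from the time $-s_k$.

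If $s_k$ stays bounded, we also need an estimate near that time. In this case $u_k$ is uniformly bounded, and $\omega_k:=\|u_k(-s_k)\|_m\le(1+s_k)^2/N_k\to0$. Let $U'\Subset U\Subset\R^3\setminus\{0\}$ be annuli. Let $\chi(v)\ge0$ be smooth, zero on $U'$, and larger than $\sup_k\|u_k\|_{L^\infty}$ near $\partial U$. For large $L$, independent of $k$, the function
$$e^{L(s+s_k)}\big(\omega_k+L(s+s_k)+\chi(v)\big)$$
is an upper barrier for $\pm u_k$ on $U$. Lemma \ref{lem:max}$\,(i)$ gives $|u_k|\le C(\omega_k+s+s_k)$ on $U'$ for $s\geq-s_k$.

In both cases we conclude that $u_k\to u$ locally uniformly on $\{s\le0,\ v\ne0\}$. By the local energy estimate, $\nabla_vu\in L^2_{loc}$ there. By \eqref{uk}, $u\ne0$ and $\sup_{s\le0}\|u(s)\|_m<\infty$.

\textit{The limit equation.} Let $\varphi$ be a test function supported in $\{v\ne0\}$. By Lemma \ref{lem:coef}$\,(iii)$,
$$\int Q_e(F_k,u_k)\varphi=\int u_k\big(A_{\e_k}[F_k]:\nabla_v^2\varphi+(1+\e_k^2)b_{\e_k}[F_k]\cdot\nabla_v\varphi\big)\to\int n\,u\dv_v(a\nabla_v\varphi).$$
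The other terms of \eqref{equk} and the two constraints in \eqref{eqg} pass to the limit by dominated convergence. If $s_k$ is bounded, the jump of $u_k$ at $-s_k$ tends to zero. So $u$ solves \eqref{lin} on $(-\infty,0]$. This contradicts Theorem \ref{th:lin}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:el}}]
For a fixed solution and a fixed $\e$, the right-hand side of \eqref{eqg} is bounded in $\|\cdot\|_m$. By \eqref{runsup}, the last two quantities in \eqref{boot} are continuous functions of $\bar s\in[0,T/\e]$. If $\eta_0<\eta_1$, then \eqref{boot} holds for small $\bar s$. As long as it holds, Lemma \ref{lem:apriori} gives
$$\sup_{[0,\bar s]}\|g\|_m\le C_0(\e+\delta),\qquad\int_0^{\bar s}(\|g\|_m+\e)^2ds\le(C_0+1)^2(2\e T+\delta^2).$$
For small $\eta_0$ these bounds are below $\eta_1/2$ and $1/2$. Hence \eqref{boot} holds with $\bar s=T/\e$, and $N\le C_0$ is \eqref{main}.
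\end{proof}

\subsection{Passage to the limit}

It remains to control the action of the electrons on the ions. We have
\begin{equation}\label{Qi}
Q_i(f,u)=\e A[f](\e v):\nabla_v^2u-(1-\e^2)\,b[f](\e v)\cdot\nabla_vu+8\pi\e f(\e v)u .
\end{equation}
The friction $b[f](\e v)$ carries no factor $\e$. However, $b[M]=-\beta A[M]v$. So under \eqref{BK} and $\|g\|_m\le1$,
\begin{equation}\label{fric}
|b[f](\e v)|\le C\big(\|g\|_m+\e|v|\big).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{th:loc}}]
$(i)$ Let $(F,f)$ be a solution on $[0,T]$ with $T\le T_*\le1$. Let $[0,t_1]$ be the largest interval on which $(B_{3K})$ holds. By Lemma \ref{lem:max}$\,(ii)$ and the continuity of $\beta$, we have $t_1>0$.

If $\eta_*$ is small, Theorem \ref{th:el} gives \eqref{main} and $\|g\|_m\le1$ on $[0,t_1]$. Then \eqref{fb} holds, and Lemma \ref{lem:max}$\,(ii)$ applies to $\cP_i$ with a rate $L=L(K)$. Thus
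$$K^{-1}\exp(-Ke^{Lt}\jv^2)\le F(t)\le Ke^{Lt}\jv^{-m},\qquad t\le t_1.$$
By \eqref{rU} and Lemma \ref{lem:bal},
$$\|r(t)-r(0)\|_{H^{-1}}+|\cU(t)-\cU(0)|\le C(t+\e+\delta).$$
So \eqref{poi1} gives $|\beta(t)-\beta(0)|\le C(t+\e+\delta)$. For small $T_*$ and $\eta_*$ we conclude that $(B_{2K})$ holds on $[0,t_1]$. If $t_1<T$, Lemma \ref{lem:max}$\,(ii)$ and the continuity of $\beta$ would extend $(B_{3K})$ beyond $t_1$. Hence $t_1=T$.

In particular $\|F(T)\|_m+\|f(T)\|_m\le C(K)$. Lemma \ref{lem:ex} therefore continues the solution by a time step which does not depend on $T$. After finitely many steps we reach $T_*$.

$(ii)$ By Lemma \ref{lem:bal}, the densities $n$ are bounded in $L^\infty$ and uniformly Lipschitz in time with values in $H^{-1}$. The kinetic energies of the ions are uniformly Lipschitz as well. Hence, along a subsequence, $F\to\bar F$ weakly-$*$, $n\to\int\bar F\,dv$ in $C([0,T_*];H^{-1})$, and the kinetic energies converge uniformly to that of $\bar F$. To identify these limits we used $F\le2K\jv^{-m}$ with $m>5$.

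Fix $t>0$. By \eqref{main}, $\|g(t)\|_m\to0$. So \eqref{rU} and \eqref{poi1} show that $(\beta(t),\phi(t))$ is a Cauchy sequence in $\R\times H^1$. By \eqref{fb} it converges in $\R\times C^1$. Its limit $(\bar\beta(t),\bar\phi(t))$ satisfies the last two equations of \eqref{ion}, and $f(t)\to M_{\bar\beta(t),\bar\phi(t)}$ in $\|\cdot\|_m$.

We now pass to the limit in the weak form of the equation for $F$, including the initial datum. For a test function $\varphi$,
$$\int Q_i(f,F)\varphi=\int F\big(\e A[f](\e v):\nabla_v^2\varphi+(1+\e^2)b[f](\e v)\cdot\nabla_v\varphi\big)\to0$$
by \eqref{fric} and \eqref{main}. The force term converges because $\nabla_x\phi$ converges strongly. If $\nu>0$, the matrix $\nu A[F]$ is locally elliptic, uniformly in $\e$. Theorem \ref{th:DG}$\,(i)$ then shows that $F\to\bar F$ locally uniformly for $t>0$. So $Q(F,F)=\nabla_v^2:(A[F]F)-2\dv_v(b[F]F)$ converges to $Q(\bar F,\bar F)$.
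\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:rate}}]
Constants now depend on the limit solution and on $T$. For small $\eta$ the hypotheses give
$$|\beta(0)-\bar\beta(0)|+\|\phi(0)-\bar\phi(0)\|_{L^\infty}\le C\delta.$$
Hence $\|g_0\|_{m+8}\le C\delta$.

Let $(F,f)$ be a solution on $[0,T']$ with $T'\le T$. Subtracting \eqref{ion} from \eqref{VPL}, we get
\begin{equation}\label{diff}
\cP_i(F-\bar F)=\nabla_x(\phi-\bar\phi)\cdot\nabla_v\bar F+\nu Q(F-\bar F,\bar F)+Q_i(f,\bar F).
\end{equation}
Let $[0,t_1]$ be the largest interval on which
\begin{equation}\label{boot2}
\|F-\bar F\|_m\le1,\qquad\|g\|_m\le1,\qquad\bar\beta/2\le\beta\le2\bar\beta .
\end{equation}
By \eqref{runsup} we have $t_1>0$. The proof of \eqref{fb} did not use the lower bound on $F$, so \eqref{boot2} implies $\|f\|_m\le C$. Then \eqref{lower} shows that \eqref{BK} holds on $[0,t_1]$, with $K$ depending only on the limit solution and on $T$. For small $\eta$, Theorem \ref{th:el} gives
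\begin{equation}\label{gint}
\|g(t)\|_m\le C\Big(\e+\frac{\delta}{(1+t/\e)^2}\Big)\quad\text{for }t\le t_1,\qquad\int_0^{t_1}\|g\|_m\,dt\le C\e .
\end{equation}

The two solutions have the same energy. Hence \eqref{rU} and Lemma \ref{lem:poi} imply
\begin{equation}\label{field}
|\beta-\bar\beta|+\|\nabla_x(\phi-\bar\phi)\|_{L^\infty}\le C\big(\|F-\bar F\|_m+\|g\|_m\big).
\end{equation}
By \eqref{field}, \eqref{Qi}, \eqref{fric} and the regularity of $\bar F$, the right-hand side of \eqref{diff} is bounded in $\|\cdot\|_m$ by $C(\|F-\bar F\|_m+\|g\|_m+\e)$. So \eqref{upper} and \eqref{gint} yield
$$\|F(t)-\bar F(t)\|_m\le C\e+C\int_0^t\|F-\bar F\|_m\,dt',\qquad t\le t_1.$$
Gr\"onwall's inequality gives $\|F-\bar F\|_m\le C\e$. Since
$$\|f-\bar M\|_m\le\|g\|_m+C\big(|\beta-\bar\beta|+\|\phi-\bar\phi\|_{L^\infty}\big),$$
the second estimate of the theorem follows on $[0,t_1]$ from \eqref{gint} and \eqref{field}.

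For small $\eta$ these estimates make all inequalities in \eqref{boot2} strict, with a fixed margin. By \eqref{runsup} and the continuity of $\beta$ and $\bar\beta$, it follows that $t_1=T'$. Finally, $\|F(T')\|_m+\|f(T')\|_m\le C$. So Lemma \ref{lem:ex} continues the solution to $[0,T]$ in finitely many steps.
\end{proof}

\end{document}
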